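\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Coind}{\mathrm{Coind}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title{A determinantal proof of unipotence for equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

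\begin{abstract}
Let $G$ be a compact connected Lie group with torsion-free fundamental group.
Mathew, Naumann, and Noel showed that categorical fixed points identify modules
over $KU_G$ or $KO_G$ in genuine $G$-spectra with modules over a nonequivariant
ring spectrum. We give a short proof. One determinant, the B\'ezoutian of the
fundamental orbit sums, takes the place of the theorems of Hodgkin, Snaith,
McLeod, and Pittie on which the result has rested, and no index theory is
needed. We also shorten the proof of the equivariant Wood theorem, and we
recover the nilpotence of equivariant $K$-theory for the family of abelian
subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The K\"unneth theorem}
Let $G$ be a compact connected Lie group with maximal torus $T$. If $\pi_1(G)$
has no torsion, then the $T$-equivariant $K$-theory of a $G$-space is obtained
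from its $G$-equivariant $K$-theory by extension of scalars.

\begin{thm}[Hodgkin, Snaith, McLeod, Pittie {\cite{Hod75,Sna72,McL79,Pit72}}]
\label{thm:kunneth}
If $\pi_1(G)$ is torsion-free, then for each finite $G$-CW complex $Y$ the
natural map $R(T)\otimes_{R(G)}KU_G^*(Y)\to KU_T^*(Y)$ is an isomorphism.
\end{thm}

This is fairly elementary for unitary groups, where the flag variety $G/T$ is a
tower of projective bundles. For general $G$ it is a substantial result.

\subsection{Unipotence}
Mathew, Naumann, and Noel deduced from Theorem~\ref{thm:kunneth} the following
description of the module categories of equivariant $K$-theory. It is the
principal $K$-theoretic result of their paper \cite[\S8.2, \S9.3]{MNN17}, where
it is called \emph{unipotence}.

\begin{thm}\label{thm:main}
Let $G$ be a compact connected Lie group with $\pi_1(G)$ torsion-free.
Categorical fixed points give equivalences of symmetric monoidal
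$\infty$-categories
\[
\Mod_{\Sp_G}(KU_G)\simeq\Mod\bigl((KU_G)^G\bigr),\qquad
\Mod_{\Sp_G}(KO_G)\simeq\Mod\bigl((KO_G)^G\bigr).
\]
\end{thm}

They pass from the complex to the real case by means of an equivariant form of
Wood's theorem \cite[\S9.2]{MNN17}. Write $C\eta=\Sigma^{-2}\CP^2$, with trivial
action.

\begin{thm}\label{thm:wood}
For every compact Lie group $G$, the $KO_G$-modules $KO_G\wedge C\eta$ and $KU_G$
are equivalent.
\end{thm}

We give short proofs of both theorems, using neither
Theorem~\ref{thm:kunneth} nor any result of \cite{MNN17}. In
Section~\ref{sec:apps} we obtain Theorem~\ref{thm:kunneth} as a corollary, along
with the statements of \cite{MNN17} about nilpotence for abelian subgroups. The
general theory of nilpotence in that paper, and its Koszul duality theorems for
Borel-equivariant modules, are not treated here.

The idea is as follows. To deduce Theorem~\ref{thm:main} from the easy case of a
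torus, we show that the module $KU_G\wedge G/T_+$ is a retract of a finite free
module. For this it suffices to write the class of a point in $KU_T^0(G/T)$ as
an $R(T)$-linear combination of homogeneous line bundles. There is a formula that
does so. Let $x_1,\dots,x_r\in R(T)$ be the characters given by the fundamental
weights (completed to a basis), let $f_1,\dots,f_r$ be their orbit sums under the
Weyl group, and write
\[
f_i(x)-f_i(y)=\sum_j a_{ij}(x,y)\,(x_j-y_j).
\]
Then $\det(a_{ij})$ is the class of a point, as one sees by restricting to the
$T$-fixed points of $G/T$.

\subsection{Earlier work}
Through Theorem~\ref{thm:kunneth}, the proof in \cite{MNN17} depends on Hodgkin's
spectral sequence, Snaith's criterion for its convergence, McLeod's calculation
of $KU_T^*(G/T)$, and Pittie's theorem that $R(T)$ is free over $R(G)$. A variant
in \cite[\S8.2]{MNN17} omits the spectral sequence. It keeps the last two inputs
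and adds Atiyah's holomorphic transfer \cite{Ati68}, by way of the index theorem
and the Borel--Weil--Bott theorem. Another approach to the $K$-theory of $G/T$
starts from Steinberg's basis of $R(T)$ over $R(G)$ \cite{Ste75} and proves that
the Euler characteristic pairing is unimodular \cite[Prop.~1.6]{KL87}; see also
\cite{KK90} and the account in \cite[\S2]{HLS10}. Our argument uses none of these
results. In the complex case its geometric inputs are Bott periodicity for tori,
the Wirthm\"uller isomorphism, and the Bruhat decomposition.

The individual ingredients have a history. The determinant $\det(a_{ij})$ is the
classical \emph{B\'ezoutian}, familiar from duality for complete intersections
\cite{SS75}. The Jacobian identity that evaluates it on the diagonal is
Steinberg's \cite[\S8]{Ste65}; we include a proof. Deducing a K\"unneth theorem
from a decomposition of the diagonal is a standard device \cite[\S5.6]{CG97}. In
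ordinary cohomology, Graham \cite{Gra97} characterized the diagonal class of a
flag bundle by the analogue of the conditions in Proposition~\ref{prop:bezout},
and Gorbounov and Petrov \cite{GP10} used the Jacobian of the basic invariants to
compute intersection forms. The reduction to a torus follows \cite{MNN17}, and
the argument for tori is that of Greenlees and Shipley \cite{GS14}. What we add
is the use of the B\'ezoutian to split the flag variety, which we have not seen
elsewhere, and the removal of the holomorphic transfer.

For Theorem~\ref{thm:wood} we use the same comparison map as \cite{MNN17}. There
it is analyzed separately on real, complex, and quaternionic representations. We
replace that calculation by the two identities relating realification and
complexification.

\subsection*{Notation}
Our conventions are those of \cite{MNN17}. In particular, $\Sp_G$ is the
$\infty$-category of genuine $G$-spectra, and complexification $KO_G\to KU_G$ is
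a map of $\mathbb{E}_\infty$-rings in $\Sp_G$, compatible with restriction to
closed subgroups (see \cite{Joa04,Sch18} for models). We write $M^H$ for
categorical fixed points, $F(-,-)$ for function spectra, and $\DD$ for duals. In a
category of modules, $\one$ is the unit, $\otimes$ is the relative smash product,
and $[-,-]$ denotes homotopy classes of module maps.

We use Morita theory in the following form \cite[Prop.~7.1.2.7]{Lur17}. Suppose
that the unit of a presentably symmetric monoidal stable $\infty$-category
$\mathcal{C}$ is compact, and that the mapping spectrum $\mathrm{Hom}(\one,M)$
vanishes only for $M=0$. Then $\mathrm{Hom}(\one,-)$ is a symmetric monoidal
equivalence from $\mathcal{C}$ to $\Mod(\mathrm{End}(\one))$. The unit is compact
in both categories of Theorem~\ref{thm:main}, so our task is to show that
\emph{a module $M$ with $M^G=0$ is zero.}

\section{The B\'ezoutian}\label{sec:bezout}

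In this section and the next, $G$ is a compact connected Lie group with
$\pi_1(G)$ torsion-free. Let $T$ be a maximal torus, $\Lambda$ its character
lattice, and $W$ the Weyl group. Choose positive roots, with simple roots
$\alpha_1,\dots,\alpha_l$. The ring $R(T)=\Z[\Lambda]$ is a domain, hence so is its
subring $R(G)$. Put
\[
d=\prod_{\alpha>0}(1-e^{-\alpha})\in R(T).
\]
For $w\in W$, define a ring homomorphism $\ev_w\colon R(T)\otimes_{\Z} R(T)\to R(T)$ by
$\ev_w(a\otimes b)=a\cdot w(b)$. This section proves the one algebraic fact that
we need.

\begin{prop}\label{prop:bezout}
There is an element $B\in R(T)\otimes_{\Z} R(T)$ such that $\ev_1(B)=d$ and
$\ev_w(B)=0$ for all $w\neq1$.
\end{prop}

\begin{cons}\label{cons:weights}
The group $\pi_1(G)$ is the quotient of the cocharacter lattice by the coroot
lattice. Since it is torsion-free, the simple coroots extend to a basis of the
cocharacter lattice. Let $\omega_1,\dots,\omega_r$ be the dual basis of $\Lambda$.
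Then $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$ for $i\le r$ and $j\le l$,
so each $\omega_i$ is dominant. Set
\[
x_i=e^{\omega_i},\qquad f_i=\sum_{\mu\in W\omega_i}e^{\mu}.
\]
Thus $R(T)=\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$, and the $f_i$ are $W$-invariant.
\end{cons}

\begin{lemma}[{Steinberg \cite[\S8]{Ste65}}]\label{lem:jacobian}
We have $\det(\partial f_i/\partial x_j)=d$.
\end{lemma}

\begin{proof}
Put $\omega=\omega_1+\dots+\omega_r$ and $J=\det(x_j\,\partial f_i/\partial x_j)$.
We must show that $J=e^\omega d$. The operator $x_j\,\partial/\partial x_j$
multiplies $e^\mu$ by the $j$th coordinate of $\mu$ in the basis $(\omega_i)$.
Expanding the determinant by rows therefore gives
\[
J=\sum_{\mu_1\in W\omega_1,\,\dots,\,\mu_r\in W\omega_r}
\det(\mu_1,\dots,\mu_r)\,e^{\mu_1+\dots+\mu_r}.
\]
This shows that $w(J)=\det(w)J$ for $w\in W$. Hence $J$ is an integral
combination of the alternating sums $A(\lambda)=\sum_w\det(w)e^{w\lambda}$ with
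$\lambda$ strictly dominant, and the coefficient of $A(\lambda)$ is the
coefficient of $e^\lambda$ in $J$.

Since $\omega_i$ is dominant, each $\omega_i-\mu_i$ is a nonnegative combination
of simple roots. So $e^\omega$ occurs in $J$ with coefficient
$\det(\omega_1,\dots,\omega_r)=1$, and if $e^\lambda$ occurs, then
$\nu=\omega-\lambda$ is a nonnegative combination of simple roots. If moreover
$\lambda$ is strictly dominant, then
$\langle\nu,\alpha_j^\vee\rangle=1-\langle\lambda,\alpha_j^\vee\rangle\le0$ for all
$j$. This gives $(\nu,\nu)\le0$ for an invariant inner product, so $\nu=0$. We
conclude that $J=A(\omega)$.

Let $\rho$ be half the sum of the positive roots. The difference $\omega-\rho$
vanishes on the simple coroots, so it is fixed by $W$. Weyl's denominator formula
$A(\rho)=e^\rho d$ now yields $A(\omega)=e^{\omega-\rho}A(\rho)=e^\omega d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bezout}]
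Write $R(T)\otimes_{\Z} R(T)$ as the ring of Laurent polynomials in
$x_j=x_j\otimes1$ and $y_j=1\otimes x_j$. The kernel of $\ev_1$ is generated by
the $x_j-y_j$, so there are Laurent polynomials $a_{ij}$ with
\begin{equation}\label{eq:bezout}
f_i(x)-f_i(y)=\sum_{j=1}^r a_{ij}(x,y)\,(x_j-y_j),\qquad 1\le i\le r.
\end{equation}
Let $B=\det(a_{ij})$. Differentiating \eqref{eq:bezout} with respect to $x_j$ and
setting $y=x$ gives $\ev_1(a_{ij})=\partial f_i/\partial x_j$. Hence $\ev_1(B)=d$
by Lemma~\ref{lem:jacobian}.

Now let $w\neq1$. As $f_i$ is invariant, $\ev_w$ kills the left side of
\eqref{eq:bezout}. The matrix $(\ev_w(a_{ij}))$ therefore annihilates the vector
$(x_j-w(x_j))_j$, which is nonzero because $W$ acts faithfully on $\Lambda$.
Since $R(T)$ is a domain, the determinant $\ev_w(B)$ vanishes.
\end{proof}

\begin{example}
For $G=SU(2)$ we have $f=x+x^{-1}$ and $B=1-x^{-1}y^{-1}$. Setting $y=x$ gives
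$d=1-x^{-2}$, and setting $y=x^{-1}$ gives $0$. For $SO(3)$, whose character
lattice is generated by the root $\alpha$, the same recipe with $x=e^\alpha$
produces $1-e^{-2\alpha}$ instead of $d=1-e^{-\alpha}$.
Construction~\ref{cons:weights} is the only place where the hypothesis on
$\pi_1(G)$ enters the proof of Theorem~\ref{thm:main}.
\end{example}

\section{Modules over $KU_G$}\label{sec:complex}

We now prove the complex case of Theorem~\ref{thm:main}. Let $X=G/T$ be the flag
variety, so that $X^T=N_G(T)/T=W$. Let $L$ be the tangent space at $eT$, made into
a complex $T$-representation whose weights are the negative roots.

\begin{rec}\label{rec:inputs}
We use three classical facts, none of which involves $\pi_1(G)$.
\begin{enumerate}
\item \emph{Bott periodicity} \cite[\S3]{Seg68}. For a complex
$T$-representation $V$, there is a class
$\beta_V\in\widetilde{KU}{}_T^0(S^V)$ that defines an equivalence of modules
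$KU_T\wedge S^V\simeq KU_T$. Its restriction to the origin is
$\prod_\mu(1-e^\mu)$, where $\mu$ runs over the weights of $V$ with multiplicity.
\item \emph{The Wirthm\"uller isomorphism} \cite[II.6]{LMS86}. Let
$\kappa\colon X_+\to S^L$ be the $T$-map that collapses the complement of a small
invariant open disc around $eT$. For each $G$-spectrum $E$, the adjoint
$E\wedge X_+\to\Coind_T^G(\Res^G_TE\wedge S^L)$ of $\mathrm{id}\wedge\kappa$ is an
equivalence.
\item \emph{The Bruhat decomposition} \cite[\S14.12]{Bor91}. There are closed
$T$-subspaces $\emptyset=X_0\subset X_1\subset\dots\subset X_{|W|}=X$ such that each
$X_k\setminus X_{k-1}$ is $T$-homeomorphic to a complex representation $V_k$
whose weights are roots.
\end{enumerate}
\end{rec}

\subsection{Tori}

\begin{prop}[Greenlees--Shipley \cite{GS14}]\label{prop:torus}
If $M$ is a $KU_T$-module in $\Sp_T$ with $M^T=0$, then $M=0$.
\end{prop}

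\begin{proof}
For a character $\chi$ of $T$, the cofiber sequence $S(\chi)_+\to S^0\to S^\chi$
and Bott periodicity place $KU_T\wedge S(\chi)_+$ in the thick subcategory
generated by $\one$. This subcategory is closed under $\otimes$. If $H\le T$ is
closed, then $T/H$ is a torus, so as a $T$-space it is a product of circles
$S(\chi)$. Thus $KU_T\wedge T/H_+$ also lies in the thick subcategory generated by
$\one$. It follows that $M^H=0$ for every $H$.
\end{proof}

\subsection{Splitting the flag variety}
Let $P=KU_G\wedge X_+$. The next statement is the main step.

\begin{prop}\label{prop:retract}
In $\Mod_{\Sp_G}(KU_G)$:
\begin{enumerate}
\item $P$ is a retract of a finite sum of copies of $\one$;
\item $\one$ is a retract of a finite sum of copies of $P$.
\end{enumerate}
\end{prop}

We first recall why classes on $X$ can be compared at the fixed points.

\begin{lemma}\label{lem:inject}
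The restriction map $KU_T^0(X)\to KU_T^0(X^T)=\prod_{w\in W}R(T)$ is injective.
\end{lemma}

\begin{proof}
Let $\xi$ be in the kernel, and suppose inductively that $\xi$ vanishes on
$X_{k-1}$. Then $\xi|_{X_k}$ is pulled back from a class $a\beta_{V_k}$ on
$X_k/X_{k-1}=S^{V_k}$, with $a\in R(T)$. Restricting to the origin of $V_k$, which
is a fixed point, gives $a\prod_\mu(1-e^\mu)=0$. The weights $\mu$ of $V_k$ are
nonzero and $R(T)$ is a domain, so $a=0$. Hence $\xi$ vanishes on $X_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
(1) Let $Q=\Coind_T^GKU_T$. By adjunction,
\[
[P,Q]=KU_T^0(X),\qquad [P,\one]=KU_G^0(X),\qquad [\one,Q]=R(T).
\]
For $b\in R(T)$, let $\mathcal{L}(b)\in KU_G^0(X)$ be the class of the homogeneous
virtual bundle $G\times_Tb$. Its fiber at the fixed point $w$ is $w(b)$. For
$a\in R(T)$, the composite
\[
P\xrightarrow{\ \mathcal{L}(b)\ }\one\xrightarrow{\ a\ }Q
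\]
is the class $a\cdot\mathcal{L}(b)\in KU_T^0(X)$, whose restriction to $w$ is
therefore $\ev_w(a\otimes b)$.

By parts (1) and (2) of Recollection~\ref{rec:inputs}, the class
$\theta=\kappa^*\beta_L\in KU_T^0(X)$ is an equivalence $P\to Q$. It restricts to
$d$ at $eT$. It restricts to $0$ at the other fixed points, since $\kappa$ sends
them to the basepoint. Write the element of Proposition~\ref{prop:bezout} as
$B=\sum_{i=1}^Na_i\otimes b_i$. Comparing restrictions and applying
Lemma~\ref{lem:inject}, we find
\[
\theta=\sum_{i=1}^Na_i\cdot\mathcal{L}(b_i).
\]
So the equivalence $\theta$ factors through $\one^{\oplus N}$, which proves (1).

(2) Choose $\sigma\colon P\to\one^{\oplus N}$ and $\tau\colon\one^{\oplus N}\to P$
with $\tau\sigma=\mathrm{id}$. Then $\varepsilon=\sigma\tau$ is an idempotent
matrix over $[\one,\one]=R(G)$, and each entry
$\varepsilon_{ij}=\sigma_i\tau_j$ factors through $P$. We have $\varepsilon\neq0$,
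because $[P,\one]\cong R(T)$ is nonzero. As $(I-\varepsilon)\varepsilon=0$ and
$R(G)$ is a domain, $\det(I-\varepsilon)=0$. Expanding this determinant gives
$1=\sum_{i,j}c_{ij}\varepsilon_{ij}$ for some $c_{ij}\in R(G)$. Thus the identity
of $\one$ factors through $P^{\oplus N^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $KU_G$]
Let $M$ be a $KU_G$-module with $M^G=0$. By Proposition~\ref{prop:retract}(1), the
spectrum $M^T=\mathrm{Hom}(P,M)$ is a retract of a finite sum of copies of $M^G$,
so it vanishes. By Proposition~\ref{prop:torus}, $\Res^G_TM=0$. Hence
$P\otimes M\simeq\Ind_T^G\Res^G_TM=0$, and Proposition~\ref{prop:retract}(2) gives
$M=0$.
\end{proof}

\section{Modules over $KO_G$}\label{sec:real}

\subsection{Wood's theorem}
In this subsection $G$ is any compact Lie group. Let $Z=\CP^2$, pointed and with
trivial action, so that $\DD Z\simeq\Sigma^{-4}C\eta$.

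\begin{rec}\label{rec:real}
We use the following standard facts.
\begin{enumerate}
\item The nonequivariant theorem of Wood: $KO\wedge C\eta\simeq KU$ (see
\cite{Mat16}).
\item The isotypical decomposition \cite[pp.~133--134]{Seg68}. Let $H$ be a
compact Lie group acting trivially on a finite pointed complex $Y$. Then
$\widetilde{KU}{}_H^*(Y)=R(H)\otimes\widetilde{KU}{}^*(Y)$, and
$\widetilde{KO}{}_H^0(Y)$ is a direct sum of copies of $\widetilde{KO}{}^0(Y)$,
$\widetilde{KU}{}^0(Y)$, and $\widetilde{KSp}{}^0(Y)$. Here
$KSp\simeq\Sigma^4KO$.
\item Complexification $c$, realification $r$, and conjugation $y\mapsto\bar y$ of
equivariant vector bundles satisfy $rc(\xi)=2\xi$, $cr(y)=y+\bar y$, and
$\overline{c(\xi)}=c(\xi)$.
\end{enumerate}
\end{rec}

\begin{proof}[Proof of Theorem~\ref{thm:wood}]
Let $u=[\mathcal{O}(1)]-1\in\widetilde{KU}{}^0(Z)$. Since $\bar u=-u+u^2$, the
classes $u$ and $\bar u$ form a basis of $\widetilde{KU}{}^*(Z)$ over $KU^*$. By
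Recollection~\ref{rec:real}(2), they give an equivalence
$KU_G\oplus KU_G\simeq F(Z,KU_G)$. Projecting to the coefficient of $u$, we obtain
a map of $KO_G$-modules
\[
\phi\colon F(Z,KO_G)\xrightarrow{\ c\ }F(Z,KU_G)\longrightarrow KU_G.
\]
It is enough to show that $\phi$ is an equivalence, for then
$KO_G\wedge C\eta\simeq\Sigma^4KU_G\simeq KU_G$. By $8$-periodicity, we need only
show that
\[
\phi\colon\widetilde{KO}{}_H^0(S^n\wedge Z)\longrightarrow\widetilde{KU}{}_H^0(S^n)
\]
is bijective for all closed $H\le G$ and $n\ge0$.

For $y$ in the target we have $cr(yu)=yu+\bar y\bar u$, so $\phi(r(yu))=y$. Thus
$\phi$ is surjective. For $\xi$ in the source, write $c(\xi)=yu+y'\bar u$, where
$y=\phi(\xi)$. Since $c(\xi)$ is fixed by conjugation, $y'=\bar y$. So
$\phi(\xi)=0$ implies $c(\xi)=0$, and hence $2\xi=rc(\xi)=0$. But the source is
torsion-free. Indeed, by Recollection~\ref{rec:real}(2) it is a sum of copies of
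$\pi_n$ of the spectra $F(Z,KO)$, $F(Z,KU)$, and $F(Z,KSp)$, and by
Recollection~\ref{rec:real}(1) each of these is a sum of shifts of $KU$. Therefore
$\xi=0$.
\end{proof}

\subsection{Descent to real $K$-theory}
The thick subcategory of spectra generated by $C\eta$ contains $S^0$. Indeed, it
contains the cofiber of $\eta^4$ by the octahedral axiom, and $\eta^4=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $KO_G$]
Let $M$ be a $KO_G$-module with $M^G=0$. By Theorem~\ref{thm:wood}, the
$KU_G$-module $KU_G\otimes_{KO_G}M$ has underlying $G$-spectrum $M\wedge C\eta$. Its
fixed points are $M^G\wedge C\eta=0$, so $M\wedge C\eta=0$ by the complex case. The
spectra $Y$ with $M\wedge Y=0$ form a thick subcategory, which must then contain
$S^0$. Hence $M=0$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Extension of scalars}
Theorem~\ref{thm:kunneth} is the case $M=F(Y_+,KU_G)$ of the following.

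\begin{cor}
Let $G$ be compact and connected with $\pi_1(G)$ torsion-free. Then $R(T)$ is a
finitely generated projective $R(G)$-module, and for each $KU_G$-module $M$ the
natural map $R(T)\otimes_{R(G)}\pi_*(M^G)\to\pi_*(M^T)$ is an isomorphism.
\end{cor}

\begin{proof}
The module $Q=\Coind_T^GKU_T\simeq P$ is a retract of $\one^{\oplus N}$, so
$R(T)=[\one,Q]$ is a retract of $R(G)^N$. By the projection formula, the map in
question is $[\one,Q]\otimes_{R(G)}\pi_*(M^G)\to\pi_*((Q\otimes M)^G)$. Such a map
is an isomorphism with $\one$ in place of $Q$, and so also for retracts of
$\one^{\oplus N}$.
\end{proof}

\subsection{Nilpotence for abelian subgroups}
Let $G$ be finite. Following \cite{MNN17}, a $G$-spectrum is \emph{nilpotent for
the family of abelian subgroups} if it lies in the thick $\otimes$-ideal
$\mathcal{I}\subset\Sp_G$ generated by the orbits $G/A_+$ with $A$ abelian.

\begin{cor}
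Let $G$ be finite. Then $KU_G$ and $KO_G$ are nilpotent for the family of abelian
subgroups. So is the Borel-equivariant theory $\underline{E}=F(EG_+,E)$ associated
to any complex-oriented ring spectrum $E$.
\end{cor}

\begin{proof}
Embed $G$ in $U(n)$, and let $X$ be the flag variety of $U(n)$. It is a finite
$G$-CW complex \cite{Ill83} with abelian isotropy groups. As the orbits are
self-dual, both $X_+$ and $\DD X_+$ lie in $\mathcal{I}$.
Proposition~\ref{prop:retract}(2) for $U(n)$, restricted to $G$, gives
$KU_G\in\mathcal{I}$. Then $KO_G\wedge C\eta\in\mathcal{I}$ by
Theorem~\ref{thm:wood}. Since $S^0$ lies in the thick subcategory generated by
$C\eta$, we get $KO_G\in\mathcal{I}$.

Let $z_1,\dots,z_n\in E^2(EG\times_GX)$ be the first Chern classes of the
tautological line bundles. By the projective bundle formula, the monomials
$z_1^{k_1}\cdots z_n^{k_n}$ with $0\le k_i\le n-i$ restrict to a basis of $E^*(X)$
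over $E^*$. They define a map
\[
\bigoplus_k\Sigma^{-2(k_1+\dots+k_n)}\underline{E}\longrightarrow
F(X_+,\underline{E})\simeq\underline{E}\wedge\DD X_+
\]
of Borel-complete $G$-spectra. This map is an equivalence on underlying spectra,
and is therefore an equivalence. So $\underline{E}$ is a retract of an object of
$\mathcal{I}$.
\end{proof}

\begin{remark}
The use of the flag variety in this corollary goes back to Quillen \cite{Qui71}
and to Hopkins, Kuhn, and Ravenel \cite{HKR00}. The argument for $\underline{E}$ is
not new: it is indicated in \cite[\S7.5]{MNN17}, and is written out here only for
completeness.
\end{remark}

\end{document}
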